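\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\E}{E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ee}{\mathbf e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the number of numerical semigroups with a given Eliahou number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A counterexample to Wilf's conjecture must have negative Eliahou number. Delgado showed that each integer $n$ is the Eliahou number of infinitely many numerical semigroups. We determine how fast these families grow with the genus $g$: the logarithm of their size has order $g^{1/3}\log g$ when $n<0$, and order $g^{1/2}$ when $n\ge0$. The first estimate also holds for all negative values taken together. It rests on a structure theorem: if the Eliahou number is negative, then a positive proportion of the triples of left primitives have distinct sums. We also show that the least genus at which a negative integer $n$ occurs has order $|n|$, which answers a question of Delgado up to a constant factor.
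\end{abstract}

\maketitle

\section{Motivation}

Eliahou~\cite{eliahou} attached to each numerical semigroup $S$ an integer $\E(S)$, and showed that Wilf's conjecture~\cite{wilf} holds for $S$ as soon as $\E(S)\ge0$. He asked for a description of the remaining semigroups, which we call \emph{Eliahou semigroups}. Only five of them have genus at most $60$.

Delgado~\cite{delgado} proved that every integer is the Eliahou number of infinitely many semigroups, and asked for the least genus at which a given integer occurs. Eliahou and Fromentin~\cite{EF} built Eliahou semigroups from sets whose sums of three elements are all distinct. Bacher~\cite{bacher} placed these examples in families linked to Farey intervals. Recently Svoray~\cite{svoray} proved that Wilf's conjecture has at most finitely many counterexamples. His theorem does not describe the infinite class of Eliahou semigroups, and to our knowledge the size of this class has not been determined.

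Let $N(g,n)$ be the number of numerical semigroups of genus $g$ and Eliahou number $n$, and put $N^-(g)=\sum_{n<0}N(g,n)$. Our main result is that, for all large $g$,
\begin{equation}\label{eq:main}
\tfrac19\,g^{1/3}\log g\ \le\ \log N(g,n)\ \le\ \log N^-(g)\ \le\ \tfrac74\,g^{1/3}\log g
\qquad\text{whenever } -\frac{g}{5000}\le n\le-1 .
\end{equation}
The behaviour changes at $n=0$: for each fixed $n\ge0$ we prove that $\log N(g,n)$ has order $g^{1/2}$. For comparison, the number of all numerical semigroups of genus $g$ grows exponentially in $g$~\cite{zhai-fib}.

The upper bound in \eqref{eq:main} comes from a partial converse to the construction of Eliahou and Fromentin. In \emph{every} Eliahou semigroup with $p$ left primitives, the sums of three left primitives occupy more than $(p-3)^3/288$ classes modulo the multiplicity.

These results fall short of the two central problems of the subject. We do not settle Wilf's conjecture, and we describe Eliahou semigroups only up to constant factors.

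\subsection*{Structure of the paper}
Section~\ref{sec:formula} fixes the notation and gives a formula for $\E(S)$. Section~\ref{sec:structure} contains the structure theorem (Theorem~\ref{th:structure}) and the upper bound in \eqref{eq:main}. In Section~\ref{sec:negative} we construct many semigroups with prescribed genus and prescribed negative Eliahou number, which completes the proof of \eqref{eq:main} (Theorem~\ref{th:negative}). We deduce that almost all Eliahou semigroups have bounded depth. Section~\ref{sec:nonnegative} treats the values $n\ge0$ (Theorem~\ref{th:nonnegative}). An appendix deals with Delgado's question on the genus.

\section{Invariants, factorizations and a formula}\label{sec:formula}

\subsection{Terminology and notation}
Let $S$ be a numerical semigroup with multiplicity $m$, conductor $c$ and set of primitive elements (minimal generators) $P$. Its set of \emph{left elements} is $L=S\cap[0,c[$, and its genus is $g=c-|L|$. Recall that $c\le2g$. We write
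\[
p=|P\cap L|,\qquad q=\lceil c/m\rceil,\qquad \rho=qm-c,\qquad I_q=[c,c+m[,\qquad D_q=I_q\setminus P,
\]
where intervals consist of integers, and we call $q$ the \emph{depth} of $S$. Wilf's conjecture asserts that $|P||L|\ge c$. The \emph{Eliahou number} of $S$ is
\[
\E(S)=p|L|-q|D_q|+\rho .
\]
Since $|D_q|\le m$, we have $\E(S)\ge p|L|-c$, that is,
\begin{equation}\label{eq:trivial}
(p-1)|L|\le g+\E(S).
\end{equation}

We write $\langle G\rangle$ for the monoid generated by $G$, and $\langle G\rangle_t$ for its union with $[t,\infty[$. Thus $S=\langle P\cap L\rangle_c$. In each genus exactly one semigroup has $c\le m$, and its Eliahou number is $0$. We leave it aside and assume that $c>m$, so that $q\ge2$.

For a set $A$ of integers, $kA$ is the set of sums of $k$ elements of $A$, with repetitions allowed. The set $A$ is a \emph{Sidon set} if $|2A|=|A|(|A|+1)/2$. Logarithms are natural.

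\subsection{A convenient set of factorizations}
Let $m,a_1,\dots,a_d$ be the left primitives, so that $d=p-1$, and let $T$ be the monoid they generate. A decomposable element of $I_q$ is a sum of two left elements. Hence
\[
L=T\cap[0,c[\qquad\text{and}\qquad D_q=T\cap I_q .
\]

For $x\in\NN^d$ put $w(x)=\sum_ia_ix_i$, and call $|x|=\sum_ix_i$ the \emph{rank} of $x$. The unit vectors are $\ee_1,\dots,\ee_d$, and $i$ is a \emph{letter} of $x$ if $x_i>0$. We order $\NN^d$ coordinatewise. A subset of $\NN^d$ is a \emph{down-set} if, together with any element, it contains all smaller ones.

For each $s\in T$ with $s<c+m$ and $s-m\notin T$, choose the lexicographically least $x\in\NN^d$ with $w(x)=s$. Let $X$ be the set of chosen vectors; this device is due to Zhai~\cite{zhai}. The values of $w$ on $X$ are distinct modulo $m$. For $x\in X$ define
\[
\delta(x)=\Big\lceil\frac{c-w(x)}m\Big\rceil\ge0,\qquad u(x)=w(x)+m\,\delta(x)-c .
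\]
The numbers $u(x)$ are distinct elements of $[0,m[$.

\begin{lemma}\label{lem:X}
The set $X$ is a down-set containing $0,\ee_1,\dots,\ee_d$. Moreover $|X|=|D_q|$ and $\sum_{x\in X}\delta(x)=|L|$.
\end{lemma}
\begin{proof}
Let $y\le x\in X$. If $w(y)-m$ were in $T$, then so would be $w(x)-m$. If $y'$ preceded $y$ lexicographically and $w(y')=w(y)$, then $x-y+y'$ would precede $x$. So $y\in X$. The unit vectors lie in $X$ because the $a_i$ are primitive.

Each element of $T$ below $c+m$ is uniquely of the form $w(x)+jm$, with $x\in X$ and $j\ge0$. It lies in $L$ when $j<\delta(x)$, and in $D_q$ when $j=\delta(x)$.
\end{proof}

\subsection{A formula for the Eliahou number}
An \emph{$i$-line} is a maximal sequence $x^0,\dots,x^\ell$ in $X$ with $x^j=x^0+j\ee_i$. Thus the $i$-th coordinate of $x^j$ is $j$. We call $x^\ell$ the \emph{top} of the line. Put
\[
B=\sum_{\substack{x\in X,\ 1\le i\le d\\ x+\ee_i\notin X}}(1+x_i)\,\delta(x),
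\qquad
f(x)=q-\delta(x)-\sum_{i:\,x_i>0}x_i\big(\delta(x-\ee_i)-\delta(x)\big).
\]
We call the integer $f(x)$ the \emph{defect} of $x$. The summation along lines in the next proof is the one used for the Wilf number in~\cite{zhai} and~\cite[Lemma 2.6]{svoray}.

\begin{proposition}\label{prop:formula}
We have $\E(S)=B+\rho-\sum_{x\in X}f(x)$. Furthermore, for $x\in X$,
\begin{equation}\label{eq:defect}
m\,f(x)=\rho-u(x)+\sum_{i:\,x_i>0}x_i\big(u(x)-u(x-\ee_i)\big).
\end{equation}
\end{proposition}
\begin{proof}
On each $i$-line,
\[
\sum_{j=0}^\ell\delta(x^j)=(\ell+1)\,\delta(x^\ell)+\sum_{j=1}^\ell j\big(\delta(x^{j-1})-\delta(x^j)\big).
\]
For fixed $i$, the left sides add up to $|L|$. Sum over $i$ and add the identity $|L|=\sum_x\delta(x)$. This gives $p|L|=B+\sum_x(q-f(x))$, which is the first assertion because $|X|=|D_q|$. For the second, substitute $m\delta=c+u-w$ and $qm=c+\rho$ in the definition of $f$.
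\end{proof}

\begin{example}
For $S=\langle14,22,23\rangle_{56}$, the set $X$ consists of the vectors of rank at most $3$ in $\NN^2$, and $B=\rho=0$. The defect is $0$ in ranks $0$ and $1$, it is $-1$ in rank $2$, and it is $1$ in rank $3$. Thus $\E(S)=3-4=-1$.
\end{example}

Let $\chi(x)=1$ if $u(x)\ge m-\rho$, and $\chi(x)=0$ otherwise. As the $u(x)$ are distinct,
\begin{equation}\label{eq:chi}
\sum_{x\in X}\chi(x)\le\rho .
\end{equation}
In rank $2$, the vectors with $\chi=1$ play the role of the weak edges of~\cite{eliahou-graph}.

\begin{lemma}\label{lem:defect}
If $|x|\le1$, then $f(x)=0$. If $|x|\ge2$, then $f(x)\le q-|x|$ and $f(x)\le|x|-2+\chi(x)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:defect} and $u(0)=\rho$. Let $|x|\ge2$. Since $a_i>m$, each difference $\delta(x-\ee_i)-\delta(x)$ is at least $1$, whence $f(x)\le q-|x|$. Finally, \eqref{eq:defect} gives
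\[
m\,f(x)\le\big(\rho+u(x)\big)+(|x|-2)\,u(x)<\big(|x|-1+\chi(x)\big)m . \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:linear}
We have $\E(S)\ge m-c/2>-g$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:defect}, $2f(x)\le q-2+\chi(x)$ for all $x\in X$. Hence
\[
2\E(S)\ge2\rho-(q-2)m-\rho=2m-c,
\]
and $c\le2g$.
\end{proof}

\begin{remark}
If $q\le3$, Lemma~\ref{lem:defect} gives $f\le\chi$, so that $\E(S)\ge B\ge0$. This recovers the main theorem of~\cite{eliahou}.
\end{remark}

\section{A negative Eliahou number forces many distinct sums}\label{sec:structure}

Let $Y$ be the set of non-maximal elements of $X$ of rank at least $2$. An \emph{extension} is a pair $(y,i)$ with $y\in Y$ and $y+\ee_i\in X$, and $K$ denotes the number of extensions. If $y\in Y$, then $w(y)<c$. Hence $\delta(y)\ge1$ on $Y$, and $|Y|\le|L|$.

We first show that $\E(S)$ can be negative only if $K$ is large. We then show that $K$ can be large only if $X$ has many elements of small rank.

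\subsection{The total defect}
The defect of a single vector may be large, but defects cancel along lines.

\begin{lemma}\label{lem:total}
We have $\sum_{x\in X,\ |x|\ge3}f(x)\le K+2|Y|$.
\end{lemma}
\begin{proof}
Consider an $i$-line $x^0,\dots,x^\ell$ with $\ell\ge1$ and $|x^\ell|\ge3$. Put $k=\max(1,3-|x^0|)$ and $u_j=u(x^j)$. When \eqref{eq:defect} is summed over the vectors of rank at least $3$, the terms in direction $i$ along this line contribute
\[
\sum_{j=k}^\ell j(u_j-u_{j-1})=\ell u_\ell-\sum_{j=k}^{\ell-1}u_j-k\,u_{k-1}\le\ell u_\ell .
\]
Let $t(x)$ be the sum of the coordinates $x_i$ for which $x+\ee_i\notin X$. We obtain
\[
m\sum_{|x|\ge3}f(x)\le\sum_{|x|\ge3}\big(\rho+(t(x)-1)\,u(x)\big).
\]
If $t(x)\ge1$, the summand is at most $m\,t(x)$. If $t(x)=0$, the summand is at most $m$, and $x\in Y$. Writing $Y_2$ for the set of elements of $Y$ of rank $2$, we conclude that
\begin{equation}\label{eq:t}
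\sum_{|x|\ge3}f(x)\le\sum_{|x|\ge3}t(x)+|Y\setminus Y_2| .
\end{equation}

The sum of the $t(x)$ is the sum of the numbers $\ell$ over the lines considered above. Such a line carries the $\ell-k+1$ extensions $(x^{j-1},i)$ with $k\le j\le\ell$. If $k>1$, then $x^{k-1}$ lies in $Y_2$ and has $i$-th coordinate $k-1$. Therefore
\[
\sum_{|x|\ge3}t(x)\le K+\sum_{y\in Y_2}\sum_iy_i=K+2|Y_2| .
\]
Together with \eqref{eq:t}, this proves the lemma.
\end{proof}

Let $b$ be the number of ordered pairs $(i,j)$ such that $\ee_i+\ee_j\notin X$.

\begin{proposition}\label{prop:key}
We have $\E(S)\ge b+(p-3)|Y|-2K$.
\end{proposition}
\begin{proof}
In the sum defining $B$, the terms with $|x|=1$ contribute at least $b$. There are $(p-1)|Y|-K$ terms with $x\in Y$, and each is at least $1$. So $B\ge b+(p-1)|Y|-K$.

By Lemma~\ref{lem:defect} and \eqref{eq:chi}, the vectors of rank at most $2$ have total defect at most $\rho$. Now apply Proposition~\ref{prop:formula} and Lemma~\ref{lem:total}.
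\end{proof}

\subsection{Counting extensions}
The definitions of $Y$, $Y_2$ and $K$ make sense for any finite down-set $X\subseteq\NN^d$, and the next two lemmas hold in that generality. They are crude relatives of the theorems of Macaulay and Kruskal--Katona, in a form that treats all ranks at once.

\begin{lemma}\label{lem:ext2}
We have $K\le2\sqrt{|Y_2|}\;|Y|$.
\end{lemma}
\begin{proof}
If $Y_2$ is empty, then so is $Y$. Otherwise let $\theta=\sqrt{|Y_2|}$. Call an index $h$ \emph{popular} if $\ee_h+\ee_i\in Y_2$ for more than $\theta$ indices $i$. There are at most $2|Y_2|/\theta=2\theta$ popular indices. Let $Y'$ be the set of elements of $Y$ having an unpopular letter. An extension $(y,i)$ is of one of three kinds.

\emph{First kind: $y\in Y'$.} If $h$ is an unpopular letter of $y$, then $\ee_h+\ee_i$ lies strictly below $y+\ee_i$, and so belongs to $Y_2$. There are therefore at most $\theta|Y'|$ extensions of this kind.

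\emph{Second kind: $y\notin Y'$ and $i$ is unpopular.} Choose a letter $j$ of $y$. Then $(y+\ee_i-\ee_j,j)$ is an extension of the first kind. It determines $y+\ee_i$, whose only unpopular letter is $i$, and so it determines $(y,i)$. Again there are at most $\theta|Y'|$ such extensions.

\emph{Third kind: $y\notin Y'$ and $i$ is popular.} There are at most $2\theta|Y\setminus Y'|$ of these.

Adding the three bounds gives $K\le2\theta|Y|$.
\end{proof}

\begin{lemma}\label{lem:ext3}
If $X$ has $z$ elements of rank $3$, then $K\le(36z)^{1/3}|Y|$.
\end{lemma}
\begin{proof}
We may assume that $z>0$. Let $\theta=(4z/3)^{1/3}$. This time, call a vector $v\in X$ of rank $2$ \emph{popular} if $v+\ee_i\in X$ for more than $\theta$ indices $i$. There are at most $3z/\theta=(3\theta/2)^2$ popular vectors. Let $X_0$ be the down-set of the elements of $X$ that lie above no unpopular vector, and let $Y'=Y\setminus X_0$. Again an extension $(y,i)$ is of one of three kinds.

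\emph{First kind: $y\in Y'$.} If $v\le y$ is unpopular, then $v+\ee_i\in X$. So there are at most $\theta|Y'|$ extensions of this kind.

\emph{Second kind: $y\in X_0$ and $x=y+\ee_i\notin X_0$.} For each $x$ arising in this way, fix an unpopular $v\le x$ and a letter $j$ of $x-v$. Then $(x-\ee_j,j)$ is an extension of the first kind, and it determines $x$. Since $v\not\le x-\ee_i$, the index $i$ is a letter of $v$, which leaves at most two possibilities for it. So there are at most $2\theta|Y'|$ such extensions.

\emph{Third kind: $y+\ee_i\in X_0$.} By Lemma~\ref{lem:ext2} applied to $X_0$, there are at most $3\theta|Y\setminus Y'|$ of these.

Hence $K\le3\theta|Y|$, and $3\theta=(36z)^{1/3}$.
\end{proof}

\subsection{The structure of Eliahou semigroups}

\begin{theorem}\label{th:structure}
Let $S$ be a numerical semigroup with $\E(S)<0$. Then the sums of three left primitives occupy more than $(p-3)^3/288$ classes modulo $m$. Moreover,
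\[
p<3+(288\,m)^{1/3},\qquad p<3+4\sqrt{|L|},\qquad p<3+(16\,g)^{1/3}.
\]
\end{theorem}
\begin{proof}
There is nothing to prove if $p<3$, so let $p\ge3$. By Proposition~\ref{prop:key}, we have $(p-3)|Y|<2K$; in particular $Y$ is not empty.

Lemma~\ref{lem:ext3} gives $(p-3)^3<288z$. The $z$ vectors of rank $3$ in $X$ yield sums that are distinct modulo $m$. This proves the first assertion and, since $z\le m$, the first inequality.

Lemma~\ref{lem:ext2} gives $p-3<4\sqrt{|Y|}\le4\sqrt{|L|}$. Finally, by \eqref{eq:trivial},
\[
(p-3)^3\le(p-1)(p-3)^2<16(p-1)|L|<16g . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Fix $\alpha>0$. The number of numerical semigroups of genus $g$ with $p\le3+\alpha g^{1/3}$ is at most
\[
\exp\Big(\frac{2\alpha}3\,g^{1/3}\log g+O(g^{1/3})\Big).
\]
\end{lemma}
\begin{proof}
Let $t=\lfloor3+\alpha g^{1/3}\rfloor$. A semigroup is determined by its conductor and its left primitives, all of which lie in $[1,2g]$. For large $g$, the number of choices is at most $2g\sum_{j\le t}\binom{2g}j\le2g\,(6g/t)^t$.
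\end{proof}

Since $\frac23\cdot16^{1/3}<\frac74$, Theorem~\ref{th:structure} and Lemma~\ref{lem:count} give the following bound.

\begin{corollary}\label{cor:upper}
For all large $g$, we have $\log N^-(g)\le\frac74\,g^{1/3}\log g$.
\end{corollary}

\section{Every negative integer is the Eliahou number of many semigroups}\label{sec:negative}

Our semigroups have the shape of those of Eliahou and Fromentin~\cite{EF}, who ask that all sums of three generators be distinct. We allow some of these sums to coincide. The generators can then be chosen almost freely, and this produces the factor $\log g$. As in~\cite{delgado}, the value of $\E$ is adjusted by means of $\rho$.

\subsection{Sets with many sums of three elements}
Let $d\ge50$ be an integer. Call $A\subseteq[1,4d^3]$ \emph{good} if it is a Sidon set with $d$ elements and $|3A|\ge\frac7{48}(d^3-d)$.

\begin{lemma}\label{lem:good}
There are at least $d^{2d}$ good sets.
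\end{lemma}
\begin{proof}
We choose the elements one at a time. Suppose that a Sidon set $A'$ with $j\le d-1$ elements has been chosen. We accept $x\in[1,4d^3]$ as the next element if
\[
x\notin A'+A'-A',\qquad x+x\notin2A',\qquad |(x+2A')\cap3A'|\le\tfrac18|2A'| .
\]

The first two conditions ensure that $A'\cup\{x\}$ is a Sidon set with $j+1$ elements. They exclude at most $j(j+1)^2/2\le d^3/2$ values of $x$. Since
\[
\sum_{x\in\mathbb Z}|(x+2A')\cap3A'|=|2A'|\,|3A'|,
\]
the third condition excludes at most $8|3A'|\le\frac43d^3$ values. So at least $2d^3$ values are accepted at each step, and we obtain at least $(2d^3)^d/d!\ge d^{2d}$ different sets $A$.

By the third condition, each of these sets satisfies
\[
|3A|\ge\frac78\sum_{j=0}^{d-1}\frac{j(j+1)}2=\frac7{48}(d^3-d). \qedhere
\]
\end{proof}

For a good set $A$, put
\[
\Delta(A)=4|3A|-\frac{d(d+1)(d+3)}2 .
\]
Using $\frac7{48}(d^3-d)\le|3A|\le\binom{d+2}3$ and $d\ge50$, we find
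\begin{equation}\label{eq:Delta}
\frac{d^3}{24}\le\frac{d(d+1)(d-25)}{12}\le\Delta(A)\le\frac{d^3-d}6 .
\end{equation}

\subsection{Defining the numerical semigroup $S(A,m,\rho)$}
Let $A$ be good, and let $m\ge40d^3$ and $0\le\rho\le m/100$ be integers. Put
\[
G=\Big\lfloor\frac{31m}{20}\Big\rfloor+A,\qquad S(A,m,\rho)=\big\langle\{m\}\cup G\big\rangle_{4m-\rho}.
\]
Since $A\subseteq[1,m/10]$, we have $G\subseteq\,]1.55m,1.65m]$. Table~\ref{tab:blocks} lists the elements of $\langle\{m\}\cup G\rangle$ that are smaller than $5m$. The blocks in the table are pairwise disjoint.

\begin{table}[ht]
$\begin{array}{|l|c|c|c|}
\hline
\text{block}&\text{contained in}&\text{size}&\text{part of}\\ \hline\hline
0,\ m,\ 2m,\ 3m&&4&L\\ \hline
G&]1.55m,\,1.65m]&d&L\\ \hline
G+m&]2.55m,\,2.65m]&d&L\\ \hline
2G&]3.1m,\,3.3m]&|2A|&L\\ \hline
G+2m&]3.55m,\,3.65m]&d&L\\ \hline\hline
4m&&1&D_4\\ \hline
2G+m&]4.1m,\,4.3m]&|2A|&D_4\\ \hline
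G+3m&]4.55m,\,4.65m]&d&D_4\\ \hline
3G&]4.65m,\,4.95m]&|3A|&D_4\\ \hline
\end{array}$
\medskip
\caption{The blocks of $S(A,m,\rho)$}\label{tab:blocks}
\end{table}

\begin{proposition}\label{prop:family}
The semigroup $S(A,m,\rho)$ has depth $4$, its left primitives are $m$ and the elements of $G$, and
\[
\E\big(S(A,m,\rho)\big)=\rho-\Delta(A).
\]
Its genus is $4m-\rho-4-3d-d(d+1)/2$.
\end{proposition}
\begin{proof}
The integer $4m-\rho-1$ lies strictly between $3.65m$ and $4m$, so it belongs to no block. Hence the conductor is $4m-\rho$, the depth is $4$, and $\rho$ has its usual meaning. The elements of $G$ are primitive because they are smaller than $2m$.

We have $[4m,4.99m[\ \subseteq I_4\subseteq[3.99m,5m[$, which justifies the last column of the table. Thus
\[
|L|=4+3d+|2A|,\qquad |D_4|=1+d+|2A|+|3A|,\qquad |2A|=\frac{d(d+1)}2 .
\]
This gives the genus. It also gives
\[
(d+1)|L|-4|D_4|=3d(d+1)+(d-3)|2A|-4|3A|=-\Delta(A). \qedhere
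\]
\end{proof}

\subsection{Prescribing both the genus and the Eliahou number}

\begin{proposition}\label{prop:lower}
Let $g\ge3\cdot10^8$ and $-g/5000\le n\le-1$. Then $N(g,n)\ge d^{2d}$ for some integer $d>(g/160)^{1/3}-8$.
\end{proposition}
\begin{proof}
The residue modulo $4$ of
\[
r(d)=3d-\frac{d(d+1)(d+2)}2
\]
depends only on $d$ modulo $8$. For $d=1,3,5,7$ it equals $0,3,2,1$, respectively. So we may choose $d$ such that
\[
(g/160)^{1/3}-8<d\le(g/160)^{1/3}\qquad\text{and}\qquad g+n+r(d)\equiv0\pmod4 .
\]
As $(g/160)^{1/3}>123$, we have $d>115$ and $d^3>g/200$. In particular $d^3/24>|n|$.

Let $A$ be any good set, and put $\rho=n+\Delta(A)$. By \eqref{eq:Delta}, we have $0\le\rho\le d^3/6$. Define $m$ by
\[
4m=g+\rho+4+3d+\frac{d(d+1)}2=g+n+r(d)+4\big(|3A|+1\big).
\]
The last expression shows that $m$ is an integer. The middle one shows that $m\ge g/4\ge40d^3$, and hence $\rho\le m/100$.

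By Proposition~\ref{prop:family}, the semigroup $S(A,m,\rho)$ has genus $g$ and Eliahou number $n$. It determines $m$ and $G$, and therefore $A$. The result now follows from Lemma~\ref{lem:good}.
\end{proof}

In Proposition~\ref{prop:lower} we have
\begin{equation}\label{eq:lower}
\log N(g,n)\ge\frac23\cdot160^{-1/3}\,g^{1/3}\log g-O(g^{1/3}),
\end{equation}
where the implied constant is absolute, and $\frac23\cdot160^{-1/3}>0.12>\frac19$. Together with Corollary~\ref{cor:upper}, this proves our main result.

\begin{theorem}\label{th:negative}
For all sufficiently large $g$ and all integers $n$ with $-g/5000\le n\le-1$,
\[
\tfrac19\,g^{1/3}\log g\le\log N(g,n)\le\log N^-(g)\le\tfrac74\,g^{1/3}\log g .
\]
\end{theorem}

\subsection{Typical Eliahou semigroups}
The families of~\cite{delgado} have three left primitives and unbounded depth. Both features turn out to be exceptional.

\begin{corollary}\label{cor:typical}
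Among the Eliahou semigroups of genus $g$, the proportion satisfying
\[
\tfrac16\,g^{1/3}<p<3+(16g)^{1/3}\qquad\text{and}\qquad q<2\cdot10^5
\]
tends to $1$ as $g\to\infty$. The same is true among those with a fixed negative Eliahou number.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:count}, at most $\exp\big((\frac19+o(1))g^{1/3}\log g\big)$ semigroups of genus $g$ have $p\le g^{1/3}/6$. By \eqref{eq:lower}, these form a vanishing proportion.

For the other Eliahou semigroups, Theorem~\ref{th:structure} gives the upper bound on $p$. It also gives $m>(p-3)^3/288>g/70000$ when $g$ is large. Hence $q<1+2g/m<2\cdot10^5$.
\end{proof}

\section{Non-negative Eliahou numbers are far more frequent}\label{sec:nonnegative}

We use two published facts on Sidon sets.
\begin{itemize}
\item The interval $[0,h]$ contains a Sidon set with $(1-o(1))\sqrt h$ elements, as $h\to\infty$ \cite{BC}.
\item There is an absolute constant $C$ such that, for large $h$, the interval $[1,h]$ contains at most $2^{C\sqrt h}$ Sidon sets \cite[Theorem 1.1]{KLRS}.
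\end{itemize}

\begin{lemma}\label{lem:depth2}
Let $A\subseteq[0,h]$ be a set of $p$ integers containing $0$. Let $\rho\ge0$ and $m>2h+\rho+1$ be integers. Then $S=\langle m+A\rangle_{2m-\rho}$ has genus $2m-\rho-p-1$, its set of left primitives is $m+A$, and
\[
\E(S)=p(p+1)-2|2A|+\rho .
\]
\end{lemma}
\begin{proof}
We have $m+h<2m-\rho-1<2m$, so the conductor is $2m-\rho$ and $L=\{0\}\cup(m+A)$. Since $2m+2h<3m-\rho$, we have $D_2=2m+2A$.
\end{proof}

\begin{theorem}\label{th:nonnegative}
There are absolute constants $C_1,C_2>0$ such that, for each integer $n\ge0$ and all $g$ large enough in terms of $n$,
\[
C_1\sqrt g\le\log N(g,n)\le C_2\sqrt g .
\]
\end{theorem}
\begin{proof}
For the lower bound, fix a Sidon set $A_0\subseteq[0,g/5]$ that contains $0$ and has $(1-o(1))\sqrt{g/5}$ elements. It has $2^{|A_0|-2}$ subsets $A$ that contain $0$ and whose size $p$ makes $g+n+p+1$ even. For each of them put $m=(g+n+p+1)/2$. When $g$ is large, $m>2g/5+n+1$. By Lemma~\ref{lem:depth2}, the semigroups $\langle m+A\rangle_{2m-n}$ are distinct, and they have genus $g$ and Eliahou number $n$.

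For the upper bound, let $S$ have genus $g\ge n$ and Eliahou number $n$. Proposition~\ref{prop:key} and Lemma~\ref{lem:ext2} give
\[
n\ge b+|Y|\big(p-3-4\sqrt{|Y|}\big).
\]

Suppose first that $p-3<4\sqrt{|Y|}$. Since $|Y|\le|L|$, inequality \eqref{eq:trivial} gives $(p-3)^3\le16(g+n)\le32g$. By Lemma~\ref{lem:count}, there are only $\exp(O(g^{1/3}\log g))$ such semigroups.

Otherwise $b\le n$. For each pair $(i,j)$ with $\ee_i+\ee_j\notin X$, delete $a_i$ from $\{a_1,\dots,a_d\}$. At most $n$ elements are deleted. The remaining ones form a Sidon set, because $w$ is injective on $X$. Now $S$ is determined by $c$, by $m$, by the deleted elements and by this Sidon set. So there are at most $(2g)^{n+2}\,2^{C\sqrt{2g}}$ semigroups of this second kind.
\end{proof}

\appendix

\section{The least genus with a given Eliahou number}

Following~\cite{delgado}, let $GE_n$ be the set of genera of the numerical semigroups with Eliahou number $n$. Delgado asked for its minimum. For negative $n$, his families give an upper bound of order $|n|^{3/2}$. We can now give the order of magnitude for both signs.

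\begin{theorem}\label{th:genus}
If $n<0$, then $GE_n$ contains no integer $g\le|n|$, and it contains every integer $g\ge\max(3\cdot10^8,\,5000|n|)$. If $n>0$, then
\[
\sqrt n-1<\min GE_n<7\sqrt n+14 .
\]
\end{theorem}
\begin{proof}
The case $n<0$ follows from Corollary~\ref{cor:linear} and Proposition~\ref{prop:lower}.

Let $n>0$. For any semigroup we have $p\le|L|\le g$ and $\rho\le m-1\le g$, so that $\E(S)\le g^2+g$. This gives the lower bound.

For the upper bound, choose $p\ge2$ with $(p-1)(p-2)\le n<p(p-1)$, and put $\rho=n-(p-1)(p-2)$. Then $\rho<2p-2$ and $p\le\sqrt n+2$. Apply Lemma~\ref{lem:depth2} with $A=[0,p-1]$ and $m=4p$. The resulting semigroup has Eliahou number $p(p+1)-2(2p-1)+\rho=n$, and its genus is smaller than $7p$.
\end{proof}

\begin{remark}
By Theorem~\ref{th:structure}, all Eliahou semigroups of genus at most $g$ can be listed in $\exp(O(g^{1/3}\log g))$ steps, by running through the possible conductors and sets of left primitives. The list includes any counterexample to Wilf's conjecture in that range. By Theorem~\ref{th:negative}, no listing procedure can do better, except for the constant in the exponent.
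\end{remark}

We have not tried to optimize the constants, and the following problems remain open.

\begin{question}
Does $\log N^-(g)/(g^{1/3}\log g)$ converge as $g\to\infty$? Does $\min GE_n/|n|$ converge as $n\to-\infty$?
\end{question}

\begin{question}
Can the bound on the depth in Corollary~\ref{cor:typical} be replaced by $q=4$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bacher} A.~Bacher, \emph{Families of Eliahou semigroups linked to Farey intervals}, arXiv:2604.25051 (2026).

\bibitem{BC} R.~C. Bose and S.~Chowla, \emph{Theorems in the additive theory of numbers}, Comment. Math. Helv. \textbf{37} (1962/63), 141--147.

\bibitem{delgado} M.~Delgado, \emph{On a question of Eliahou and a conjecture of Wilf}, Math. Z. \textbf{288} (2018), 595--627.

\bibitem{eliahou} S.~Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. \textbf{20} (2018), 2105--2129.

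\bibitem{eliahou-graph} S.~Eliahou, \emph{A graph-theoretic approach to Wilf's conjecture}, Electron. J. Combin. \textbf{27}(2) (2020), Paper 2.15.

\bibitem{EF} S.~Eliahou and J.~Fromentin, \emph{Near-misses in Wilf's conjecture}, Semigroup Forum \textbf{98} (2019), 285--298.

\bibitem{KLRS} Y.~Kohayakawa, S.~J. Lee, V.~R\"odl and W.~Samotij, \emph{The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers}, Random Structures Algorithms \textbf{46} (2015), 1--25.

\bibitem{svoray} Y.~Svoray, \emph{A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup}, arXiv:2612.15621 (2026).

\bibitem{wilf} H.~S. Wilf, \emph{A circle-of-lights algorithm for the ``money-changing problem''}, Amer. Math. Monthly \textbf{85} (1978), 562--565.

\bibitem{zhai} A.~Zhai, \emph{An asymptotic result concerning a question of Wilf}, arXiv:1111.2779 (2011).

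\bibitem{zhai-fib} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.

\end{thebibliography}

\end{document}
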